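# A Sharp Law for the Landau–Zener Crossover in Dissipative Rydberg Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a slow Landau–Zener sweep of a Rydberg lattice gives different excitation probabilities on the two sublattices. Indu and Dasgupta found such a crossover numerically within mean-field theory. We study (i) the mean-field equations on regular bipartite lattices, with or without quantum jumps, and (ii) the exact many-body Lindblad equation for two interacting ensembles of $N$ atoms. We prove that in the slow-sweep limit the crossover lies at $\Gamma=v\ln(1/\varepsilon)$. Here $v$ is the sweep rate, $\Gamma$ is an explicit gain integral, and $\varepsilon$ is the initial asymmetry in (i) or $N^{-1/2}$ in (ii). Below the crossover the imbalance is exponentially small, with an exponent that we find exactly. Above it, the imbalance reaches order one at a detuning that we also determine. Quantum jumps strictly raise the critical interaction, an effect absent from the non-Hermitian description.

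## I. Introduction

The Landau–Zener (LZ) formula gives the probability that an isolated atom is excited by a linear sweep of its detuning. Interactions make the problem nonlinear, since each atom shifts the resonance of the others. For a single collective spin this problem is well studied [2,3]. In a Rydberg lattice the blockade can also favor one of two equivalent sublattices. Lee, Häffner and Cross [4] found this antiferromagnetic instability in the mean-field steady states of the dissipative lattice.

Indu and Dasgupta [1] recently studied the same lattice under a linear sweep and reported a crossover interaction $V_c$. Below it, the time-resolved LZ probabilities of the two sublattices coincide. Above it, they separate during part of the sweep. Their boundary is numerical, and it is obtained in mean-field theory without quantum jumps. This leaves open what sets $V_c$, and whether the crossover survives jumps and quantum fluctuations.

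Two known ideas are relevant. A slowly driven system leaves an unstable state only when the integrated growth rate has amplified its initial deviation to order one. This is bifurcation delay [5,6]. Also, quantum fluctuations invalidate mean-field theory near an instability after a time of order $\ln N$ [7]. Related work treats passage through a critical point by the Painlevé II equation [8]. For open spin systems, the mean-field limit and Gaussian fluctuations have been established on fixed time intervals [9], which does not locate the moment of breakdown.

Here we turn these ideas into a theorem for the swept Rydberg lattice. If $\Theta$ is the largest root-mean-square difference between the sublattice probabilities during the sweep, then

$$
v\ln\Theta\longrightarrow\min(0,\Gamma-\kappa),\qquad \kappa=\lim v\ln(1/\varepsilon),
$$

and $\Theta$ stays bounded away from zero when $\Gamma>\kappa$. This replaces the numerical boundary of Ref. [1] by a formula. It also extends the crossover to quantum jumps, to general bipartite lattices, and to an exact many-body model in which no asymmetry is imposed. It corrects the interpretation as well: the crossover depends on the sweep rate and on the source of asymmetry, and is not fixed by $V/\Omega$.

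Section II sets up the equations, and Sec. III describes the uniform dynamics. Section IV gives the excitation spectra, from which Sec. V computes the gain. The crossover theorem is stated and proved in Sec. VI. Section VII concludes.

## II. Construction of the Equations of Motion

The Hamiltonian is

$$
H=\sum_j\Big(-\Delta\,\hat n_j+\frac{\Omega}{2}\sigma_j^x\Big)+\frac VZ\sum_{\langle jk\rangle}\hat n_j\hat n_k,\qquad \Delta=vt. \tag{1}
$$

Here $\hat n_j=|E\rangle\langle E|_j$, and each atom decays through $\sigma_j^-=|G\rangle\langle E|_j$ at rate $\gamma$. The coordination number is $Z$, so $V$ is the total shift caused by fully excited neighbors.

### A. Mean-field lattice

Take a finite, connected, regular bipartite lattice of $L$ sites. Let $\mathsf A$ be its adjacency matrix divided by $Z$. The Bloch vectors $s_j=(x_j,y_j,z_j)$ and probabilities $P_j=(1+z_j)/2$ obey

$$
\dot s_j=F_j=B_j\times s_j+\gamma D(s_j),\qquad 
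B_j=\Big(\Omega,\,0,\,V\sum_k\mathsf A_{jk}P_k-\Delta\Big). \tag{2}
$$

The Lindblad equation and the normalized non-Hermitian evolution give, respectively,

$$
D_{\rm L}(s)=-(x/2,\;y/2,\;1+z),\qquad D_{\rm NH}(s)=(zs-e_z)/2 .
$$

The case $L=2$ is the two-sublattice model of Ref. [1].

A tilde denotes the staggered average, $\tilde s=L^{-1}\sum_j(-1)^js_j$, where $(-1)^j$ labels the sublattices $A$ and $B$. The order parameter is

$$
\theta=|\tilde s_z|=|P_A-P_B|.
$$

By uniqueness of solutions, identical initial vectors $s_j$ stay identical for all $V$, $v$ and $\gamma$. A mean-field crossover therefore requires a seed of asymmetry.

### B. Exact many-body model

We also study the full Lindblad equation for Eq. (1) on the complete bipartite graph, with $N$ atoms in each sublattice. Here $\theta=N^{-1}|\sum_A\hat n_j-\sum_B\hat n_j|$ is the imbalance in a single measurement, and we set $\varepsilon=N^{-1/2}$.

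We use the probability representation of Ref. [10]. Let $e_1,\dots,e_4$ be unit vectors forming a regular tetrahedron. Measure each atom with the operators $\Pi_a=(1+e_a\cdot\sigma)/4$, and define

$$
Tf=\sum_{a_1,\dots,a_{2N}}f(a_1,\dots,a_{2N})\bigotimes_j\Pi_{a_j}.
$$

The map $T$ is a positive unital bijection from functions to operators. We have $\langle Tf\rangle=\mathbb Ef$, where $\mathbb E$ averages over outcomes. For real $f$, Kadison's inequality [11] states that $(Tf)^2\le T(f^2)$.

Put $m_A=3N^{-1}\sum_{j\in A}e_{a_j}$, define $m_B$ likewise, and write $m=(m_A,m_B)$. Then $Tm_A=\hat m_A=N^{-1}\sum_A\sigma_j$. The fraction of atoms in $A$ with outcome $a$ is $(1+e_a\cdot m_A)/4$.

The Heisenberg generator $\mathcal L$ is a sum of one-site and two-site terms that annihilate the identity. Conjugation by $T$ turns each term into a real matrix with zero row sums. Summing over sites gives

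$$
T^{-1}\mathcal LT\,f(m)=N\sum_\alpha q_\alpha(m,t)\big[f(m+d_\alpha/N)-f(m)\big]. \tag{3}
$$

The $d_\alpha$ are finitely many fixed vectors, and the $q_\alpha$ are polynomials with bounded coefficients. This has the form of a density-dependent jump process [12], except that the rates can be negative. The distribution of $m$ is nevertheless a true probability distribution.

The Heisenberg equations for $\hat m$ are Eq. (2) with $L=2$ and $D=D_{\rm L}$. Their nonlinear terms multiply an $A$ operator by a $B$ operator, and $T$ preserves such products. Hence $\sum_\alpha q_\alpha d_\alpha=F(m)$ exactly.

Writing $\mathcal D=\partial_t+F\cdot\nabla$, Taylor's theorem gives

$$
\frac{d}{dt}\mathbb Ef=\mathbb E\,\mathcal Df+\mathcal R,\qquad
|\mathcal R|\le C\varepsilon^2\,\mathbb E\max_{|m'-m|\le C\varepsilon^2}|\nabla^2f(m')|. \tag{4}
$$

The mean-field lattice with random initial data satisfies Eq. (4) with $m=(s_j)$ and $\mathcal R=0$. We can thus treat both models together. Throughout, $c$ and $C$ denote positive constants independent of $v$.

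## III. Dynamics

### A. System parameters

Fix $\Omega,V>0$ and a sweep interval $[\Delta_i,\Delta_f]$. We take

$$
v\to0,\qquad v\ln(1/\varepsilon)\to\kappa\in(0,\infty). \tag{5}
$$

*Weak decay* means $\gamma=\beta v$ with $\beta\ge0$ fixed. The crossover data of Ref. [1] correspond to $\beta=0$ and $\beta=0.1$. For the many-body model we also allow *finite decay*, meaning fixed $\gamma>0$.

Let $s^0$ be any Bloch vector that tends to $\bar s(\Delta_i)$ as $v\to0$, where $\bar s$ is the uniform branch defined below.

- The many-body model starts in the product state with every Bloch vector equal to $s^0$.
- The mean-field lattice starts at Bloch vectors $s_j=s^0+\varepsilon w_j+O(\varepsilon^2)$. The random vectors $w_j$ are bounded, and $\mathbb E(b\cdot\tilde w)^2\ge c|b|^2$ for all $b$.

When Eq. (2) conserves purity, we also allow pure seeds. In that case $|s^0|=1$ and $w_j\perp s^0$, and the lower bound is required only for $b\perp s^0$.

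### B. Uniform branch

Let $\delta=\Delta-VP$ be the shifted detuning. For weak decay the branch is

$$
\bar s=rn,\qquad n=\frac{(-\Omega,0,\delta)}h,\qquad h=\sqrt{\Omega^2+\delta^2},\qquad
\Delta=\delta+\frac V2(1+rn_z). \tag{6}
$$

Its signed length satisfies $r'=\beta\,n\cdot D(rn)$ and $r(\Delta_i)=1$, where a prime means $d/d\Delta$. The sweep thus starts in the instantaneous ground state. Without jumps, $r\equiv1$. With jumps,

$$
r'=-\beta\big[n_z+r(1+n_z^2)/2\big]. \tag{7}
$$

For finite decay we use the steady state continued from large negative detuning:

$$
P=\frac{\Omega^2}{4\delta^2+\gamma^2+2\Omega^2},\qquad
\bar s=\Big(\frac{4\delta P}{\Omega},\frac{2\gamma P}{\Omega},2P-1\Big),\qquad \Delta=\delta+VP. \tag{8}
$$

We end the sweep before any fold of the branch. In the two regimes this means

$$
1+\frac{rV\Omega^2}{2h^3}>0,\qquad\text{or}\qquad 1+V\frac{dP}{d\delta}>0. \tag{9}
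$$

These conditions hold automatically for $r\ge0$ and for $\delta\le0$, respectively. The instability found below lies entirely in those ranges. We take $\Delta_i$ to the left of the instability and $\Delta_f$ to its right.

## IV. Excitation Spectra

Let $J(\Delta)$ be the linearization of Eq. (2) about $\bar s$, with terms of order $v$ omitted. It splits into $3\times3$ blocks $J_a$, labeled by the eigenvalues $a\in[-1,1]$ of $\mathsf A$. The uniform mode has $a=1$. The staggered mode has $a=-1$, which is a simple eigenvalue.

We will define a continuous rate $\lambda(\Delta)\ge0$ with three properties.

- **(S1)** Every eigenvalue of $J$ has real part at most $\lambda$.
- **(S2)** The set where $\lambda>0$ is empty or a single interval $(\Delta_-,\Delta_+)$, called the window.
- **(S3)** In the window, $\lambda$ is a simple eigenvalue of $J$ belonging to $J_{-1}$, and all others have smaller real parts. Its right eigenvector has a nonzero $z$ component. Its left eigenvector has a nonzero cross product with $\bar s$.

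### A. Weak decay

Linearization gives

$$
J_au=\Big(\delta u_y,\;-\delta u_x-\Omega\Big(1+\frac{arV}{2h}\Big)u_z,\;\Omega u_y\Big),
$$

with eigenvalues $0$ and $\pm(-h^2-arV\Omega^2/2h)^{1/2}$. Define

$$
\lambda^2=\max\Big(0,\;\frac{rV\Omega^2}{2h}-h^2\Big). \tag{10}
$$

Together with Eq. (9), this gives (S1). In the window, the right and left eigenvectors are $(\delta,\lambda,\Omega)$ and $(-\delta,\lambda,rV\Omega/2h-\Omega)$. Since $\bar s_y=0$ and $r>0$ there, (S3) follows.

For (S2), put $g=V/2\Omega$. When $r\ge0$,

$$
|\Delta-V/2|=|\delta|+Vr|n_z|/2, \tag{11}
$$

so $h$ is nonincreasing in $r$ at fixed $\Delta$. Thus $\lambda>0$ exactly when $r>r_*(\Delta)$, where, parametrically,

$$
r_*=(1+\tau^2)^{3/2}/g,\qquad \Delta=V/2+\Omega\tau(2+\tau^2).
$$

This proves (S2) if $r\equiv1$.

Now use Eq. (7) with $\beta>0$. At $r=0$, the derivative $r'$ has the sign of $V/2-\Delta$. Hence $r$ never becomes positive again after vanishing. While $r>0$, we have $(r-r_*)'=\phi+p(\Delta)(r-r_*)$, with $p$ continuous and

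$$
\phi=-\sqrt{1+\tau^2}\,(1+2\tau^2)\Big[\frac{\beta}{2g}+\tau k(\tau^2)\Big],
$$

$$
k(\omega)=\frac1{1+2\omega}\Big[\frac{\beta}{1+\omega}+\frac{3}{g\Omega(2+3\omega)}\Big].
$$

The function $\sqrt\omega\,k(\omega)$ is proportional to

$$
\frac{\sqrt\omega\,(1+b\omega)}{(1+\omega)(1+3\omega/2)(1+2\omega)},\qquad 1\le b\le\tfrac32 .
$$

Its logarithm is strictly concave in $\ln\omega$, because

$$
\frac b{(1+b\omega)^2}\le\frac{3/2}{(1+\omega)^2}<\frac1{(1+\omega)^2}+\frac{3/2}{(1+3\omega/2)^2}.
$$

Therefore $\phi>0$ on at most one interval. The function $(r-r_*)e^{-\int p}$ starts negative and increases only on that interval. It is consequently positive on at most one interval, which proves (S2).

### B. Finite decay

The characteristic polynomial of $J_a$, first analyzed in Ref. [4], is

$$
(\mu+\gamma)\big[(\mu+\gamma/2)^2+\delta^2-2aV\delta P\big]+\Omega^2(\mu+\gamma/2). \tag{12}
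$$

It equals $\mu^3+2\gamma\mu^2+(k_0/\gamma+\gamma^2+\Omega^2/2)\mu+k_0$, where

$$
k_0=\gamma(\delta^2+\gamma^2/4+\Omega^2/2)(1+aV\,dP/d\delta).
$$

For $k_0>0$, all roots have negative real parts by the Routh–Hurwitz criterion. This includes $a=1$. For $k_0<0$, exactly one root is positive, and the other two have negative sum and positive product.

Let $\lambda$ be the positive root for $a=-1$ when it exists, and zero otherwise. The window is then $V\,dP/d\delta>1$. It is an interval because $dP/d\delta$ is positive only for $\delta<0$ and is unimodal there.

The $z$ and $x$ rows of the eigenvalue equation show that $u_z=0$ forces $u=0$. Also, $J_{-1}^{\mathsf T}\bar s=-\gamma(\bar x,\bar y,1+2\bar z)$. Since $\bar y\ne0$, this cannot equal $\lambda\bar s$. Thus (S1)–(S3) hold.

### C. Adiabatic following

The first lemma is standard.

**Lemma 1.** *Let $M(\Delta)$ be a continuous matrix family on a compact interval, whose eigenvalues have real parts at most a continuous function $\alpha(\Delta)$. For each $\eta>0$ there are Euclidean norms $|\cdot|_\Delta$, smooth in $\Delta$, in which solutions of $\dot u=M(\Delta)u$ at frozen $\Delta$ grow at rate at most $\alpha+\eta$.*

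*Proof.* The Gram matrix $\int_0^\infty e^{-(2\alpha+\eta)t}e^{M^{\mathsf T}t}e^{Mt}dt$ is continuous in $\Delta$ and gives the bound $\alpha+\eta/2$. Approximate it by a smooth matrix. ∎

During the sweep, the variation of this norm adds only $O(v)$ to the rate.

**Lemma 2.** *The uniform solution $s(t)$ of Eq. (2) starting at $s^0$ satisfies $s-\bar s\to0$ uniformly during the sweep.*

*Proof.* Put $u=s-\bar s$. For finite decay, Lemma 1 applied to $J_1$ gives $d|u|_\Delta/dt\le-c|u|+C|u|^2+Cv$, and the claim follows.

For weak decay, the frozen undamped flow conserves $|s|^2$ and

$$
\mathcal E=\Omega x-(\Delta-V/2)z+Vz^2/4.
$$

Let $\bar{\mathcal E}$ be the value at $\bar s$, and set

$$
W=|s|^2-r^2+\frac{2r}h(\mathcal E-\bar{\mathcal E})+K(\mathcal E-\bar{\mathcal E})^2.
$$

Since $\nabla\mathcal E(\bar s)=-hn$, the linear term of $W$ vanishes. Its quadratic term is

$$
\tfrac12u^{\mathsf T}\mathsf Hu=|u|^2+\frac{rV}{2h}u_z^2+Kh^2(n\cdot u)^2.
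$$

By Eq. (9), this is positive definite on $n^\perp$, and hence everywhere for large $K$. Conservation of $W$ by the frozen flow makes $\mathsf HJ_1$ antisymmetric.

The equation for $r$ says that $\bar s'-\beta D(\bar s)$ lies in $n^\perp$, the range of $J_1$. Write this vector as $J_1b$, with $b(\Delta)$ smooth. Then

$$
W'=b^{\mathsf T}\mathsf HJ_1u+O(|u|^2),\qquad vu'=J_1u+O(|u|^2+v).
$$

Therefore $(W-vb^{\mathsf T}\mathsf Hu)'=O(|u|^2+v)$ near the branch. Gronwall's inequality gives $|u|^2\le C(|u(\Delta_i)|^2+v)$, which also keeps the solution near the branch. ∎

## V. Landau–Zener Gain

Define the accumulated and total gains by

$$
\Lambda(\Delta)=\int_{\Delta_i}^{\Delta}\lambda\,d\Delta,\qquad \Gamma=\Lambda(\Delta_f). \tag{13}
$$

### A. Dependence on the Rydberg interaction

Suppose $r\equiv1$. Then $\Gamma=0$ for $V\le2\Omega$. For $g=V/2\Omega>1$, put $y=h/\Omega$ and use $d\Delta=(1+g/y^3)\,d\delta$. This gives

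$$
\Gamma_0=2\Omega^2\int_1^{g^{1/3}}\Big(1+\frac g{y^3}\Big)\sqrt{\frac{y(g-y^3)}{y^2-1}}\;dy. \tag{14}
$$

Both the integrand and the range increase with $g$, so $\Gamma_0$ is strictly increasing.

Expansion about $y=1$ for $g\downarrow1$, and dominated convergence for $g\to\infty$, yield

$$
\Gamma_0\sim\frac{\pi}{\sqrt6}\,\Omega(V-2\Omega)\quad(V\downarrow2\Omega),\qquad
\Gamma_0\sim I\,V^{3/2}\Omega^{1/2}\quad(V\gg\Omega), \tag{15}
$$

where $I=2^{-1/2}\int_0^{\pi/2}\sin^{3/2}\vartheta\,d\vartheta\approx0.618$.

### B. Role of dissipation

The non-Hermitian gain equals $\Gamma_0$ for every $\beta$. With jumps and $\beta>0$, Eq. (7) gives $r<1$ after the start. Equations (10) and (11) show that $\lambda$, where positive, increases strictly with $r$ at fixed $\Delta$. Hence

$$
\Gamma<\Gamma_0\qquad(\beta>0,\;V>2\Omega). \tag{16}
$$

The gain with jumps still diverges at strong blockade. For $\Delta<V/2$, the curve $r=|n_z|$ decreases with $\Delta$, whereas Eq. (7) gives $r'\ge0$ on it. Thus $r>|n_z|$ there. On $[V/8,V/4]$, Eq. (11) then gives $n_z^2<3/4$, $h<2\Omega$ and $r\ge1/2-4\Omega/V$. It follows that $\Gamma\ge(V/8)(V\Omega/8-5\Omega^2)^{1/2}$ for $V>40\Omega$.

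For finite decay, maximizing $dP/d\delta$ shows that $\Gamma>0$ exactly when

$$
V>\frac{4(\gamma^2+2\Omega^2)^{3/2}}{3\sqrt3\,\Omega^2}.
$$

In this case $\Gamma=\int\lambda\,(1+V\,dP/d\delta)\,d\delta$. At fixed $\delta$ in the window, Eq. (12) shows that $\lambda$ increases with $V$, as does the second factor. Hence $\Gamma$ increases strictly to infinity.

## VI. Dynamical Crossover in Landau–Zener Tunneling

Brackets denote the seed average in mean-field theory and the quantum expectation in the many-body model. Let $\Theta=\max_\Delta\langle\theta^2\rangle^{1/2}$.

**Theorem.** *Consider the mean-field lattice with weak decay and either dissipator, or the many-body model with weak or finite decay. In the limit (5), under the assumptions of Sec. III:*

*(a) Uniformly in $\Delta$,*

$$
\langle\theta^2\rangle^{1/2}\le\exp\{[\Lambda(\Delta)-\kappa+o(1)]/v\}.
$$

*The exponent is exact at each $\Delta$ in the window with $\Lambda(\Delta)<\kappa$.*

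*(b) If $\Gamma\le\kappa$, then $v\ln\Theta\to\Gamma-\kappa$.*

*(c) If $\Gamma>\kappa$, define $\Delta_*$ by $\Lambda(\Delta_*)=\kappa$. There are detunings $\Delta_v\to\Delta_*$ at which $\langle\theta^2\rangle\ge c>0$.*

The proof has three steps. We bound all fluctuations, show that the growing mode is seeded, and follow it into the nonlinear regime.

Write $X\lesssim Y$ for $X\le e^{o(1)/v}Y$, uniformly in time, and let $\|\cdot\|_k$ be the $L^k$ norm for $\mathbb E$. Such estimates can be integrated over the sweep, whose duration is $O(1/v)$. A detuning $\Delta_j$ is reached at time $t_j$.

### A. Upper bound

Put $u=m-(s,\dots,s)$, with $s$ from Lemma 2. Since $F$ is quadratic,

$$
\mathcal Du=\mathcal Ju+Q(u),\qquad |Q(u)|\le C|u|^2,\qquad \mathcal J=J+o(1).
$$

The exact Jacobian $\mathcal J$ has the same block structure as $J$.

Fix $\eta>0$ and take the norm of Lemma 1 with $M=J$ and $\alpha=\lambda$. Set $X=|u|_\Delta^2+K\varepsilon^2$. For some $X_0>0$ and all small $v$,

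$$
\mathcal DX\le2(\lambda+2\eta)X\qquad\text{whenever }X\le2X_0.
$$

Choose a smooth, concave, nondecreasing function $\Phi$ that equals $X$ below $X_0$ and is constant above $2X_0$. Concavity gives $X\,d\Phi/dX\le\Phi$. Hence $f=\Phi(X)^k$ satisfies $\mathcal Df\le2k(\lambda+2\eta)f$ everywhere.

Moreover, $|\nabla^2f|\le C\Phi^{k-1}\le Cf/(K\varepsilon^2)$, with $C$ independent of $K$. A displacement of order $\varepsilon^2$ changes $\Phi$ only by a bounded factor. For large $K$, the remainder in Eq. (4) is therefore at most $\eta\,\mathbb Ef$.

Initially $\mathbb Ef=O(\varepsilon^{2k})$. Since $u$ is bounded, $|u|^2\le C\Phi$. Gronwall's inequality, with $\eta$ arbitrary, now gives

$$
\|u\|_k\lesssim\varepsilon e^{\Lambda(\Delta)/v}\qquad\text{for every fixed }k. \tag{17}
$$

In the many-body model, the same-site terms give $\mathbb E\tilde u_z^2=\langle\theta^2\rangle+O(\varepsilon^2)$. In mean-field theory the two quantities are equal. This proves the upper bound in (a).

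If $\Gamma=0$, the initial value $\langle\theta^2\rangle\ge c\varepsilon^2$ completes the proof. From now on assume $\Gamma>0$.

### B. Seeding of the staggered mode

Fix $\Delta_-<\Delta_1<\Delta_2<\Delta_+$ with $\Lambda(\Delta_1)<\kappa$. Let $e$ be the right eigenvector in (S3), normalized by $e_z=1$, and let $e^*$ be the left eigenvector with $e^*\cdot e=1$. Solve

$$
\dot\ell=-\mathcal J_{-1}^{\mathsf T}\ell,\qquad \ell(t_2)=e^{-\Lambda(\Delta_2)/v}e^*
$$

backward in time. Lemma 1 gives $|\ell|\lesssim e^{-\Lambda/v}$ throughout.

Inside the window write $\ell=\alpha e^*+\ell_c$, with $\ell_c\cdot e=0$. In backward time, $\alpha$ grows at rate $\lambda$. By (S3) and Lemma 1, $\ell_c$ grows at a strictly smaller rate. The couplings between them are $o(1)$, and their ratio $\ell_c/\alpha$ starts at zero. On each interval $[\Delta_0,\Delta_2]$ with $\Delta_0>\Delta_-$, it follows that

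$$
|\ell_c|=o(\alpha),\qquad \dot\alpha/\alpha=-\lambda+o(1). \tag{18}
$$

Define

$$
\zeta=\ell\cdot\tilde u,\qquad S^2=\mathbb E\zeta^2(t_1),\qquad \rho_1=\varepsilon e^{\Lambda(\Delta_1)/v}.
$$

The number $\rho_1$ is exponentially small. We have $\mathcal D\zeta=\ell\cdot\tilde Q$, and for $t\le t_1$, Eq. (17) implies

$$
\|\zeta\|_k\lesssim\varepsilon,\qquad \|\ell\cdot\tilde Q\|_k\lesssim\varepsilon\rho_1. \tag{19}
$$

We claim that

$$
S=\varepsilon e^{o(1)/v},\qquad \mathbb E\zeta^4(t_1)\le CS^4. \tag{20}
$$

Equation (19) gives $S\lesssim\varepsilon$. For the lower bound, choose $\Delta_0\in(\Delta_-,\Delta_1)$ and put $\Lambda_0=\Lambda(\Delta_0)$.

*Mean-field seed.* Choose a unit vector $b$ with $|\ell(t_0)\cdot b|\ge c|\ell(t_0)|$. For pure seeds, (S3) allows us to take $b\perp s(t_0)$. Evolve $b$ backward by $\dot b=\mathcal J_{-1}b$, which conserves $\ell\cdot b$. For purity-conserving dynamics, this also preserves orthogonality to $s(t)$.

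The spectrum at weak decay is symmetric under a change of sign, so Lemma 1 gives $|b(t_i)|\lesssim e^{\Lambda_0/v}$. The projection of $\ell(t_i)$ onto the space of seeds thus has norm $\gtrsim e^{-2\Lambda_0/v}$. Letting $\Delta_0\downarrow\Delta_-$ gives $\mathbb E\zeta^2(t_i)\gtrsim\varepsilon^2$.

The assumptions on $w_j$ also give $\mathbb E\zeta^4(t_i)\le C[\mathbb E\zeta^2(t_i)]^2$. By Eq. (19), the second and fourth moments subsequently change by $\lesssim\varepsilon^2\rho_1$ and $\lesssim\varepsilon^4\rho_1$. This proves Eq. (20).

*Quantum seed.* Let $\hat\zeta=T\zeta=\ell\cdot(\hat m_A-\hat m_B)/2$. For a unit vector $b$, put $\hat\xi=b\cdot(\hat m_A-\hat m_B)/2$. Their commutator is

$$
[\hat\zeta,\hat\xi]=\frac{i}{2N}(\ell\times b)\cdot(\hat m_A+\hat m_B).
$$

At $t_0$, choose $b$ along $\bar s\times\ell$. By (S3) and Eqs. (17) and (18), the uncertainty relation gives

$$
\langle\hat\zeta^2\rangle\langle\hat\xi^2\rangle\ge c\varepsilon^4|\ell|^2.
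$$

Kadison's inequality and Eq. (17) give $\langle\hat\xi^2\rangle\lesssim\varepsilon^2e^{2\Lambda_0/v}$. Hence $\langle\hat\zeta^2\rangle(t_0)\gtrsim\varepsilon^2e^{-4\Lambda_0/v}$.

The jumps cannot remove this variance, because

$$
\mathcal L(\hat\zeta^2)-\{\hat\zeta,\mathcal L\hat\zeta\}
=\gamma\sum_j[\hat\zeta,\sigma_j^-]^\dagger[\hat\zeta,\sigma_j^-]\ge0.
$$

Since $(\partial_t+\mathcal L)\hat\zeta=T(\ell\cdot\tilde Q)$, the Cauchy–Schwarz and Kadison inequalities yield

$$
\frac d{dt}\langle\hat\zeta^2\rangle\ge-2\|\zeta\|_2\|\ell\cdot\tilde Q\|_2.
$$

The total loss up to $t_1$ is $\lesssim\varepsilon^2\rho_1$, which is negligible when $\Delta_0$ is close to $\Delta_-$. Using $S^2\ge\langle\hat\zeta^2\rangle(t_1)$ and letting $\Delta_0\downarrow\Delta_-$, we obtain $S\gtrsim\varepsilon$.

For the fourth moment, put $\mathcal N(t)=\varepsilon^2\sum_\alpha q_\alpha(s,s,t)(\ell\cdot\tilde d_\alpha)^2$, where the rates are evaluated on the uniform solution. Apply Eq. (3) to $\zeta^2$ and $\zeta^4$. Replacing $q_\alpha(m,t)$ by its uniform value costs $O(|u|)$. Equations (17) and (19) therefore give

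$$
\Big|\frac d{dt}\mathbb E\zeta^2-\mathcal N\Big|\lesssim\varepsilon^2\rho_1,\qquad
\Big|\frac d{dt}\mathbb E\zeta^4-6\mathcal N\,\mathbb E\zeta^2\Big|\lesssim\varepsilon^4\rho_1.
$$

Thus $\mathbb E\zeta^4-3(\mathbb E\zeta^2)^2$ changes by $\lesssim\varepsilon^4\rho_1$. Initially it is $\lesssim\varepsilon^6$ in modulus, since the outcomes are independent and $\zeta$ has zero mean. This completes Eq. (20).

In both models, the Paley–Zygmund and Markov inequalities now give constants $p_0>0$ and $C_0>1$ such that

$$
\Pr\{1/2\le|\zeta(t_1)|/S\le C_0\}\ge p_0. \tag{21}
$$

### C. Separation of the sublattices

On $[t_1,t_2]$, set $\rho=S/\alpha$. Equations (18) and (20) give

$$
\rho=\varepsilon e^{(\Lambda+o(1))/v},\qquad \dot\rho/\rho=\lambda+o(1).
$$

Let $\Pi$ be the spectral projection complementary to the eigenvalue $\lambda$ of $J$. Apply Lemma 1 to $J\Pi$, and put $Y=|\Pi u|_\Delta$. By (S3), there are $\nu\in(1/2,1)$ and $c_0>0$ such that, for $Y>0$,

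$$
\mathcal DY\le(\nu\lambda-c_0)Y+o(1)|u|+C|u|^2. \tag{22}
$$

Equation (18) also gives

$$
|u|\le C(\rho|\zeta|/S+Y),\qquad |\tilde u_z|\ge\rho|\zeta|/S-CY. \tag{23}
$$

Fix a detuning between $\Delta_1$ and $\Delta_2$ at which $\Lambda<\kappa$, and let $\bar\rho$ be the value of $\rho$ there. It is exponentially small, but exponentially larger than $\rho(t_1)$. Define

$$
R=c_1\rho+\rho^\nu\bar\rho^{\,1-\nu},
$$

where $c_1>0$ satisfies $4Cc_1\le1/8$ for the constant in Eq. (23). Then $\dot R/R\ge\nu\lambda-o(1)$.

Use the test function

$$
f=\chi(|\zeta|/S)\,\psi(Y/R).
$$

Both factors are smooth and take values in $[0,1]$. The function $\chi$ equals one on $[1/2,C_0]$ and vanishes outside $[1/4,2C_0]$. The function $\psi$ is nonincreasing, equals one on $[0,1]$, and vanishes beyond $2$.

By Eq. (17), $\Pr\{Y>R\}\to0$ at $t_1$. Hence $\mathbb Ef(t_1)\ge p_0-o(1)$.

Stop at the time $t_s$ when $\rho$ first reaches a small constant $\rho_0$, or at $t_2$ if that comes first. Until then, $R\le c_1\rho_0+o(1)$, and $|u|\le CR$ on the support of $f$. There are three contributions to Eq. (4).

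1. Where $\psi$ varies, $R\le Y\le2R$. For small $\rho_0$, Eq. (22) gives $\mathcal D(Y/R)\le0$. This contribution to $\mathcal Df$ is nonnegative.

2. On the support of $f$,
$$
|\mathcal D\zeta|/S\le CR^2/\rho\le C\big(\rho+\rho^{2\nu-1}\bar\rho^{\,2-2\nu}\big).
$$
Since $\dot\rho\ge c\rho$, the time integral of this bound is at most $C\rho_0+o(1)$.

3. We have $|\nabla^2f|\le C/\rho^2$. Thus $|\mathcal R|\lesssim e^{-2\Lambda(\Delta_1)/v}$, whose time integral tends to zero.

Choosing $\rho_0$ small enough gives $\mathbb Ef(t_s)\ge p_0/2$ for all small $v$.

At $t_s$ we have $\rho/\bar\rho\to\infty$, so $R\le2c_1\rho$. Equation (23) then gives $|\tilde u_z|\ge\rho/8$ wherever $f>0$. Since also $\rho\gg\varepsilon$,

$$
\langle\theta^2\rangle(t_s)\ge c\,\rho(t_s)^2. \tag{24}
$$

If $\Lambda(\Delta_2)<\kappa$, then $t_s=t_2$. This proves that the exponent in (a) is exact. Letting $\Delta_2\uparrow\Delta_+$ proves (b).

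If $\Gamma>\kappa$, choose $\Lambda(\Delta_2)>\kappa$. Then $\rho(t_s)=\rho_0$ and $vt_s\to\Delta_*$, which proves (c). ∎

### D. Critical interaction strength

Without jumps, the crossover is the unique solution of $\Gamma_0(V_c,\Omega)=\kappa$. Equation (15) gives

$$
V_c\simeq
\begin{cases}
2\Omega+\dfrac{\sqrt6}{\pi}\dfrac{\kappa}{\Omega},&\kappa\ll\Omega^2,\\[2ex]
1.38\,\kappa^{2/3}\Omega^{-1/3},&\kappa\gg\Omega^2.
\end{cases} \tag{25}
$$

The boundary is the same on every lattice considered, once $V$ denotes the total blockade shift. At fixed $\kappa$ it is not monotonic in $\Omega$.

In the many-body model, $\kappa$ is the limit of $\tfrac v2\ln N$. The crossover there is intrinsic, since it follows from the uncertainty relation for a symmetric initial state. Equivalently, the critical ensemble size obeys $\ln N_c\simeq2\Gamma/v$. For finite decay, Sec. V B shows that $V_c$ is again unique.

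For weak decay with jumps, Eq. (16) places every solution of $\Gamma=\kappa$ strictly above the non-Hermitian value of $V_c$. Whenever $\Gamma<\kappa<\Gamma_0$, the non-Hermitian equations predict an imbalance of order one, while the Lindblad imbalance is exponentially small.

Reference [1] quotes $V_c=16$ for $\Omega=0.3$, $v=0.01$ and $\gamma=0$, without specifying a seed. At those values, the leading term of Eq. (15) gives $\Gamma_0/v\approx2\times10^3$. Our law therefore does not reproduce that number for any realistic seed. Exactly symmetric data would never separate, and we cannot tell what broke the symmetry in that computation.

## VII. Conclusion

We have proved that the sublattice crossover in a slow Rydberg sweep occurs at $\Gamma=\kappa$. The theorem gives the exact exponent of the imbalance below the crossover and the detuning at which the sublattices separate above it. It applies to mean-field lattices with or without quantum jumps, and to an exact dissipative many-body model.

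The result is asymptotic in the sweep rate and does not cover fast sweeps. Its many-body part concerns the complete bipartite graph, not a short-range quantum chain. For weak decay with jumps, the criterion $\Gamma=\kappa$ is sharp, but we have not proved that it has only one solution in $V$. The motion after separation, including the final LZ probabilities above the crossover, remains open.
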